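# A short proof of the block matrix reduction for periodic multi-pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parker and Sandstede reduced the small eigenvalues of a periodic $n$-pulse of a KdV-type Hamiltonian equation to the zeros of a $2n\times2n$ determinant. We prove this reduction, with their remainder bounds, by dividing the slow root out of the dispersion relation and inverting one operator. The same inverse gives their existence theorem. The proof also uncovers one explicit term that is missing from their matrix. This term can be deleted under a gap condition, which holds for the single and double pulses of the existence theorem. It cannot be deleted for equally spaced triple pulses.

## 1. Introduction

**Known results.** Parker and Sandstede [PS] study periodic trains of well-separated pulses in reversible Hamiltonian equations $u_t=\partial_x\mathcal E'(u)$, such as the fifth-order KdV equation. Their main theorem is a block matrix reduction of the eigenvalue problem [PS, Theorem 5.3], for the solutions constructed in [PS, Theorem 4.2]. The difficulty is that the translation eigenvalue of a single pulse lies in the essential spectrum, so the earlier reductions [S, SS] do not apply.

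Their proof uses Lin's method twice. The spectral part alone takes nine lemmas. It involves a conjugation lemma, centre-stable and centre-unstable manifolds, adapted exponential trichotomies, and two successive inversions for a $2n$-piece ansatz.

We know of no other proof. Chugunova and Pelinovsky [CP] treat double pulses on the line. The Evans function results of Yang and Zumbrun [YZ], Bengel and de Rijk [BR] and Courant [C] describe limits of spectra at large period, but do not give this matrix.

**What is new.**

1. We prove the reduction (Theorem 1) from the algebraic identity (10), one invertibility lemma, a Neumann series and integration by parts. None of the machinery above is used, and no result of [PS].
2. The same lemma gives the existence theorem (Theorem 2).
3. Our matrix contains one more explicit term, $\lambda A$, than the matrix in [PS]. This correction is necessary: **as printed, [PS, Theorem 5.3] fails for $n=3$**, by a logarithm. Theorem 3 proves this, and recovers the printed statement under a gap condition.

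We do not revisit the pitchfork bifurcations or the applications to Krein bubbles in [PS].

The approximate eigenfunction $q'-\lambda\partial_cq$ comes from [PS]. Lyapunov–Schmidt reduction with a uniform inverse obtained by compactness is a standard method, in the tradition of [FW]. Bordering an operator to obtain a finite matrix is the Grushin method [SZ].

## 2. Statements

Write $\partial=d/dx$ and $Ju=(u,u',\dots,u^{(2m-1)})$. Integrals without limits are over $\mathbb R$. In a frame of speed $c>0$ the equation is $u_t=\partial\mathcal F(u)$, where
$$\mathcal F(u)=\mathcal E'(u)+cu=P(\partial)u+N(Ju).\tag{1}$$
Here $P$ is a real, even, monic polynomial of degree $2m$ with $P(0)=c$, and $N$ is smooth and vanishes to second order at $0$. We use the following parts of the hypotheses of [PS, §3], at the fixed speed $c$.

- **(H1)** $\mathcal F$ commutes with $x\mapsto-x$, and its linearizations are formally symmetric.
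- **(H2)** $P$ has simple roots $\pm\alpha\pm\mathrm i\beta$ with $\alpha,\beta>0$. Its other roots satisfy $|\operatorname{Re}z|>\alpha$.
- **(H3)** There is an even solution $q\ne0$ of $\mathcal F(q)=0$ with $Jq\to0$ at infinity. Put $L_0=\mathcal F'(q)$. Every solution of $L_0v=0$ with $Jv$ bounded is a multiple of $q'$.
- **(H4)** The equation $\mathcal F(u)=0$ has a smooth first integral $H(Ju)$ with $H(0)=0$, $\nabla H(0)=0$ and $\nabla H(Jq(0))\neq0$.

Put $\mu=\alpha+\mathrm i\beta$. The classical asymptotics at a hyperbolic equilibrium [CL, Ch. 13] give $\omega\in\mathbb C$ and $\gamma>0$ with
$$q(x)=\operatorname{Re}(\omega e^{-\mu x})+O(e^{-(\alpha+\gamma)x})\qquad(x\ge0).\tag{2}$$
This expansion may be differentiated. If $m=2$, then $\omega\ne0$.

Let $p=\partial_cq$ and $h$ be the even decaying solutions of $L_0p=-q$ and $L_0(h+1/c)=1$. In [PS], $h+1/c$ is called $v^c$. Let $\Psi=\nabla H(Jq)$, with $H$ scaled so that the last component of $\Psi$ is $q'$. Section 3 justifies these definitions. Put
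$$M=\int qp,\qquad M_c=\int p,\qquad\tilde M=\int h.$$

**Pulse trains.** Fix $n\ge1$. Take centres $x_j$, $j\in\mathbb Z$, with $x_0=0$, $x_{j+1}-x_j=2X_j$ and $X_{j+n}=X_j$. Put
$$X=X_0+\dots+X_{n-1},\qquad r=e^{-2\alpha\min_jX_j},\qquad\bar u=\sum_{j\in\mathbb Z}q(\cdot-x_j).$$
Let $W$ be the space of $2X$-periodic functions in $W^{2m,\infty}(\mathbb R)$, with norm $\|\cdot\|$. An *$n$-pulse* is a real solution $u\in W$ of $\mathcal F(u)=0$ such that
$$X_i-X_j=O(1),\qquad\|u-\bar u\|=O(r).\tag{3}$$
Section 5 shows that the second bound is automatic for periodic solutions close to a pulse train, so the solutions of [PS] are included.

Throughout, $r$ is small, and constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are independent of $r$ and $\lambda$. Note that $X\asymp|\log r|$, so $rX^2\lesssim r^{1/2}$.

**The matrices.** For small $\lambda$, let $\nu=\lambda/c+O(|\lambda|^3)$ be the small root of $\nu P(\nu)=\lambda$. Identify $\mathbb C^n$ with $n$-periodic sequences, and define
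$$\begin{aligned}
(Ks)_i&=e^{-\nu X_i}s_i-e^{\nu X_{i-1}}s_{i-1},&(K^+s)_i&=e^{-\nu X_i}s_i+e^{\nu X_{i-1}}s_{i-1},\\
(Sd)_i&=a_i(d_{i+1}-d_i)+a_{i-1}(d_{i-1}-d_i),&a_i&=\Psi(X_i)\cdot Jq'(-X_i),\\
(Ad)_i&=b_id_{i+1}-b_{i-1}d_{i-1},&b_i&=\textstyle\int q(x)q'(x-2X_i)\,dx.
\end{aligned}$$
Then $S=O(r)$ is real symmetric and $A=O(rX)$ is real antisymmetric. Put $\varepsilon=|\lambda|+r^{1/2}$.

**Theorem 1 (reduction).** *Assume (H1)–(H4). There is $\delta>0$ such that the following holds for every $n$-pulse $u$ with $r$ small. On $\Omega=\{|\lambda|<\delta,\ |\operatorname{Re}\lambda|<1/X\}$ there is an analytic matrix function*
$$E(\lambda)=\begin{pmatrix}K-\frac12\lambda\tilde MK^+&\lambda^2M_cI\\-\frac12\lambda M_cK^+&S+\lambda A-\lambda^2MI\end{pmatrix}+\begin{pmatrix}O(\varepsilon^2)&O(|\lambda|\varepsilon^2)\\O(\varepsilon^2)&O(\varepsilon^3)\end{pmatrix}\tag{4}$$
*such that $\partial\mathcal F'(u)v=\lambda v$ has a nonzero $2X$-periodic solution if and only if $\det E(\lambda)=0$.*

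The four remainder bounds are those of [PS]. The set $\Omega$ contains their region $|\lambda|<\delta$, $|\operatorname{Re}\lambda|<r^{1/4}$. Their hypothesis $M>0$ is not needed.

The displayed $K$ and $K^+$ in [PS] have $X_{i+1}$ where we, like their jump conditions, have $X_i$. This is immaterial. To convert, multiply $E$ on the left by $\operatorname{diag}(U,U)$ and on the right by $\operatorname{diag}(U',U^{-1})$, where $U=\operatorname{diag}(e^{2\nu(X_i-X_0)})=I+O(|\lambda|)$ and $U'=\operatorname{diag}(e^{\nu(2X_0-X_i-X_{i+1})})$.

**Theorem 2 (existence).** *Assume also $\omega\ne0$, and put $g(t)=e^{-\alpha t/\beta}\sin t$. There is a constant $X_*$ with the following property. Suppose that $g(t_i)=g(t_{n-1})$ and $g'(t_i)\ne0$ for $0\le i\le n-2$. Then for every large integer $\ell$ there is an $n$-pulse with*
$$X_i=X_*+\frac{2\pi\ell+t_i+o(1)}{2\beta}\qquad(\ell\to\infty),$$
*where the term $o(1)$ is absent for $i=n-1$.*

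The condition $\omega\neq0$ is also used in [PS], as the inequality $p_0>0$ in their expansion of $\langle\Psi(-x),Q(x)\rangle$. Section 5 checks that their parameters are a case of Theorem 2.

**Theorem 3 (the term $\lambda A$).**

*(a) If the $n$ eigenvalues of $S$ are at mutual distances $\gtrsim r$, then Theorem 1 holds with $\lambda A$ deleted. This applies to all pulses of Theorem 2 with $n\le2$.*

*(b) Let $\omega\ne0$ and $M\ne0$. For all $\theta$ outside a discrete set, Theorem 1 with $\lambda A$ deleted is false for the triple pulses with $X_0=X_1=X_2=X_*+(2\pi\ell+\theta)/(2\beta)$, $\ell\to\infty$.*

The pulses in (b) have parameters $(0,0,0,\theta)$ in [PS]. The proof of [PS, Lemma 9.6] uses the bound $\partial_cq=O(e^{-\alpha|x|})$. Since $\mu$ depends on $c$, that bound misses a factor $|x|$.

## 3. Preliminaries

### One pulse

Put $\sigma(x)=e^{-\alpha|x|}$. By (H2), $P(\partial)^{-1}$ is convolution with a kernel whose derivatives of order less than $2m$ are $O(\sigma)$. So $P(\partial):W^{2m,\infty}\to L^\infty$ is an isomorphism, also when both spaces carry the weight $\sigma^{-1/2}$.

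The operator $V_0=L_0-P(\partial)$ has lower order and decaying coefficients, so it is compact between these spaces. By (H3), $L_0$ is injective on even functions, and hence invertible on them. This gives $p=-L_0^{-1}q$ and $h=-c^{-1}L_0^{-1}(V_01)$. They are $O(\sigma^{1/2})$, together with $2m$ derivatives. The implicit function theorem identifies $p$ with $\partial_cq$.

Let $H_{2m}$ be the last partial derivative of $H$. By (H4), every smooth function $u$ satisfies
$$(H(Ju))'=H_{2m}(Ju)\,\mathcal F(u).\tag{5}$$
Linearizing at $q$ gives $(\Psi\cdot Jv)'=H_{2m}(Jq)L_0v$. Integrating this for compactly supported $v$ shows that $H_{2m}(Jq)\in\ker L_0$, so it is a multiple of $q'$. The multiple is nonzero: otherwise $\Psi\cdot Jv=0$ for all such $v$, contrary to (H4). After scaling $H$,
$$(\Psi\cdot Jv)'=q'L_0v,\qquad\Psi=O(\sigma).\tag{6}$$

### Overlaps

For a function $\phi$ on $\mathbb R$ and $d\in\mathbb C^n$, write
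$$\phi_j=\phi(\cdot-x_j),\qquad\phi^d=\sum_{j\in\mathbb Z}d_j\phi_j.$$
Put $\tau_j=r+\sum_{l\ne j}\sigma_l$. We have $\sigma_j\sigma_l\le r^{|j-l|}$, and hence $\sigma_j^{1/2}\sigma_l\le r^{|j-l|/2}\sigma_l^{1/2}$. Also $\sigma_j(x)$ is multiplied by at most $r$ with each further pulse away from $x$. Summing geometric series gives
$$\sum_j\sigma_j\tau_j\lesssim r,\qquad\sum_j\sigma_j^{1/2}\tau_j\lesssim r^{1/2},\qquad\int\sigma_j^{1/2}\sigma_l\lesssim r^{|j-l|/2}.\tag{7}$$

For an $n$-pulse $u$, write
$$L=\mathcal F'(u)=P(\partial)+V,\qquad L_j=\mathcal F'(q_j)=P(\partial)+V_j.$$
By (3), $L-L_j$ has order less than $2m$ and coefficients $O(\tau_j)$. Since $L_jq_j'=0$ and $L_jp_j=-q_j$, (7) gives the uniform estimates
$$L(q^d)'=O(r|d|),\qquad Lp^d=-q^d+O(r^{1/2}|d|).\tag{8}$$
For $v\in W$, symmetry of $L_i$ gives $\int q_i'L_iv=0$. Folding the integral onto one period, we get
$$\Big|\int q_i'Lv\Big|\lesssim\int\sigma_i\tau_i|Jv|\le\int_0^{2X}\sum_j\sigma_j\tau_j|Jv|\lesssim r\int_0^{2X}|Jv|.\tag{9}$$

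### The inverse

Fix an odd real $\psi\in C_c^\infty(-1,1)$ with $\int\psi q'=1$.

**Lemma 4.** *Let $u\in W$ be real, with $r$ and $\|u-\bar u\|$ small. For every $2X$-periodic $f\in L^\infty$ and every $d\in\mathbb C^n$, the problem*
$$\mathcal F'(u)v=f+\psi^\eta,\qquad\int v\psi_j=d_j\quad\text{for all }j$$
*has a unique solution $(v,\eta)\in W\times\mathbb C^n$, and $\|v\|+|\eta|\lesssim\|f\|_\infty+|d|$.*

*Proof.* The problem is a compact perturbation of the isomorphism $(v,\eta)\mapsto(P(\partial)v,\eta)$, so it suffices to prove the estimate. If it fails, there is a sequence of solutions with $\|v\|+|\eta|=1$ along which $r$, $\|u-\bar u\|$, $f$ and $d$ tend to $0$.

Fix $j$. By Arzelà–Ascoli and the equation, a subsequence of $(v(\cdot+x_j),\eta_j)$ converges locally to a bounded solution of
$$L_0v_*=\eta_*\psi,\qquad\int v_*\psi=0.$$
Pairing with $q'$ gives $\eta_*=0$, and then (H3) gives $v_*=0$. Thus $\eta\to0$, and $Jv\to0$ within any fixed distance of the centres.

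Far from the centres, the coefficients of $\mathcal F'(u)-P(\partial)$ are uniformly small. Hence $P(\partial)v\to0$ in $L^\infty$. So $\|v\|\to0$, a contradiction. ∎

## 4. Proof of Theorem 1

Let $y_j=x_j+X_j$ be the midpoint of the gap $(x_j,x_{j+1})$, and let $I_j=[y_{j-1},y_j]$. By (3), the coefficients of $V$ are $O(\sigma_j)$ on $I_j$.

The root $\nu$ is imaginary when $\lambda$ is, so $|\operatorname{Re}\nu|\lesssim1/X$ on $\Omega$. Therefore $e^{\nu x}=O(1)$ and $e^{\nu x}-1=O(|\lambda x|)$ for $|x|\le2X$.

### Step 1. Divide out the slow root

Let $\Pi(z)=(P(z)-P(\nu))/(z-\nu)$, a polynomial of degree $2m-1$. Since $\lambda=\nu P(\nu)$,
$$(\partial L-\lambda)v=(\partial-\nu)k+\nu Vv,\qquad\text{where }k=Lv+\nu\Pi(\partial)v.\tag{10}$$
So the eigenvalue equation is a scalar first-order equation for $k$, with a small source localized at the pulses. We integrate it from the midpoints. On the gap $(x_j,x_{j+1})$ define
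$$k_s(x)=s_je^{\nu(x-y_j)},\qquad Tv(x)=\Pi(\partial)v(x)+\int_{y_j}^xe^{\nu(x-t)}(Vv)(t)\,dt.$$
Every eigenfunction satisfies $(L+\nu T)v=k_s$ with $s_j=k(y_j)$.

If $x\in I_i$, then in the last integral $t\in I_i$ and $|x-t|\le|t-x_i|$. Hence $T:W\to L^\infty$ is uniformly bounded, and $T=T|_{\lambda=0}+O(|\lambda|)$. By a Neumann series, Lemma 4 holds for $L+\nu T$ if $\delta$ is small. So for every $(s,d)\in\mathbb C^{2n}$ the problem
$$(L+\nu T)v=k_s+\psi^\eta,\qquad\int v\psi_j=d_j\tag{11}$$
has a unique solution. It is analytic in $\lambda$, and $\|v\|+|\eta|\lesssim|s|+|d|$.

By (10), this solution satisfies, as a distribution,
$$(\partial L-\lambda)v=\sum_j\xi_j\delta_{x_j}+(\partial-\nu)\psi^\eta,\tag{12}$$
where $\xi_i$ is the jump of $k$ at $x_i$. Let $\zeta_i$ be the pairing of the left side with $-q_i$. Explicitly,
$$\xi_i=(Ks)_i+\nu\int_{I_i}e^{-\nu(x-x_i)}Vv,\qquad\zeta_i=\int q_i'Lv+\lambda\int q_iv.\tag{13}$$
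Define the analytic matrix $E(\lambda)$ by $E(\lambda)(s,d)=(\xi,\zeta)$.

If $\xi=0$, then (12) gives $\zeta_i=\int(q_i'+\nu q_i)\psi^\eta=\eta_i+O(r|\eta|)$. So if $(s,d)\neq0$ lies in $\ker E$, then $\eta=0$ and $v$ solves the eigenvalue equation. By (11), $v\ne0$.

Conversely, an eigenfunction solves (11) with $\eta=0$ for some $(s,d)$, which is nonzero by uniqueness. It has $\xi=\zeta=0$. Thus **the eigenvalues in $\Omega$ are exactly the zeros of $\det E$.**

It remains to evaluate (13). We will use
$$\int_{I_i}e^{-\nu(x-x_i)}Vv=\int V_iv+O(\varepsilon\|v\|)\qquad(v\in W).\tag{14}$$
Indeed, replacing the exponential by $1$ costs $O(|\lambda|)$. Replacing $V$ by $V_i$, and then $I_i$ by $\mathbb R$, costs $\int_{I_i}\tau_i+\int_{\mathbb R\setminus I_i}\sigma_i\lesssim r^{1/2}$.

### Step 2. The first block column

Let $d=0$ and $|s|=1$, so that $Lv=k_s+\psi^\eta+O(|\lambda|)$. For $\phi=p$ or $\phi=h$, (7) gives
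$$\int\phi_iL_iv=\int\phi_iLv+O(r^{1/2})=\tfrac12(K^+s)_i\int\phi+O(\varepsilon).$$
For the second equality, note that $\phi$ is even and $\psi$ is odd. On the two gaps next to $x_i$, the function $k_s$ differs by $O(|\lambda||x-x_i|)$ from its one-sided limits at $x_i$, whose sum is $(K^+s)_i$. Outside these gaps, $|\phi_i|$ has integral $O(r^{1/2})$.

By symmetry of $L_i$ and $V_i$, the left side equals $-\int q_iv$ for $\phi=p$. For $\phi=h$ it equals $-c^{-1}\int v\,V_i1=-c^{-1}\int V_iv$. Insert these into (13), using (14):
$$\xi=Ks-\tfrac12\lambda\tilde MK^+s+O(|\lambda|\varepsilon),\qquad\zeta=-\tfrac12\lambda M_cK^+s+R_1s+O(|\lambda|\varepsilon).\tag{15}$$
Here $(R_1s)_i=\int q_i'Lv$. The matrix $R_1$ is analytic, and it is $O(rX)$ by (9).

### Step 3. The second block column

Let $s=0$ and $|d|=1$. Put $\chi=N(Jq)=-P(\partial)q$. Then $\chi=O(\sigma^2)$, $\int\chi=-c\int q$, and
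$$V(q^d)'=(\chi^d)'+L(q^d)'.\tag{16}$$
By (8) and (16),
$$T|_{\lambda=0}(q^d)'=(P(\partial)-c)q^d+\chi^d+O(rX)=-cq^d+O(rX).$$
So $\hat v=(q^d)'-\lambda p^d$ satisfies
$$(L+\nu T)\hat v=\lambda q^d-c\nu q^d+O(\varepsilon^2)=O(\varepsilon^2).$$
Also $\int\hat v\psi_j=d_j+O(\varepsilon^2)$, because $\int p\psi=0$. Lemma 4 for $L+\nu T$ now gives
$$\|v-\hat v\|\lesssim\varepsilon^2.\tag{17}$$

*The entry $\xi$.* Integration by parts, with $\chi^d(y_j)=O(r)$, gives
$$\int_{I_i}e^{-\nu(x-x_i)}(\chi^d)'=\nu d_i\int\chi+O(\varepsilon^2)=-\lambda d_i\int q+O(\varepsilon^2).$$
By (14), (7) and $V_0p=-q-P(\partial)p$,
$$-\lambda\int_{I_i}e^{-\nu(x-x_i)}Vp^d=\lambda d_i\Big(\int q+cM_c\Big)+O(\varepsilon^2).$$
Add these, and use (13), (16) and (17):
$$\xi=\lambda^2M_cd+\lambda R_2d+O(|\lambda|\varepsilon^2).\tag{18}$$
Here $(R_2d)_i=(\nu/\lambda)\int_{I_i}e^{-\nu(x-x_i)}L(q^d)'$. The matrix $R_2$ is analytic, and it is $O(rX)$ by (8).

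*The entry $\zeta$.* By (7) and (17),
$$\lambda\int q_iv=\lambda(Ad)_i-\lambda^2Md_i+O(\varepsilon^3).$$
By (9) and (17),
$$\int q_i'Lv=\int q_i'L(q^d)'+O(|\lambda|r+rX\varepsilon^2).$$
Since $Lu'=0$, applying (9) to $(\bar u-u)'$ gives $\int q_i'L\bar u'=O(r^2X)$. Subtracting $d_i$ times this, we find
$$\int q_i'Lv=\sum_{j\ne i}(d_j-d_i)\int q_i'Lq_j'+O(\varepsilon^3).$$

For $j>i$, split the integral at $y=(x_i+x_j)/2$:
$$\int q_i'Lq_j'=\int_{-\infty}^yq_i'L_iq_j'+\int_{-\infty}^yq_i'(L-L_i)q_j'+\int_y^\infty q_i'(L-L_j)q_j'.$$
By (7), the last two terms are $O\big(r\int_{-\infty}^y\sigma_j+r\int_y^\infty\sigma_i\big)=O(r^{1+(j-i)/2})$. By (6), the first term equals $\Psi(y-x_i)\cdot Jq'(y-x_j)$. This is $a_i$ if $j=i+1$, and $O(r^{j-i})$ in general. The case $j<i$ follows by reflection, with $a_{i-1}$ for $j=i-1$. Therefore
$$\zeta=(S+\lambda A-\lambda^2M)d+O(\varepsilon^3).\tag{19}$$

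### Step 4. Remove $R_1$ and $R_2$

Equations (15), (18) and (19) give (4), apart from $R_1$ and $\lambda R_2$. We remove these without changing the determinant.

Write $E_{11},\dots,E_{22}$ for the blocks. We have $E_{11}=K+O(|\lambda|)$, $E_{12}=O(|\lambda|\varepsilon)$, $E_{21}=O(\varepsilon)$ and $\det K=-2\sinh\nu X$. Define the analytic functions
$$\Delta=-\frac{c\det E_{11}}{2\lambda X}=1+O\Big(\frac1X+|\lambda|X\Big),\qquad G=-\frac c{2X}\operatorname{adj}E_{11}=O\Big(\frac1X\Big).$$
They satisfy
$$E_{11}G=GE_{11}=\lambda\Delta I,\qquad(1-\Delta)\,rX=O(\varepsilon^2).\tag{20}$$

From the second block column, subtract the first times $GR_2$. Then, from the second block row, subtract $R_1G/\lambda$ times the first. The result is analytic, because $GE_{11}$ and $E_{12}$ vanish at $\lambda=0$. The determinant is unchanged for $\lambda\ne0$, and hence everywhere.

These operations multiply $R_1$ and $R_2$ by $1-\Delta$, and change $E_{22}$ by $O(r\varepsilon)$. By (20), the new matrix has the form (4). ∎

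## 5. Proof of Theorem 2

**Lemma 5.** *For small $r$, there is a unique small real $(w,\eta)\in W\times\mathbb R^n$ with*
$$\mathcal F(\bar u+w)=\psi^\eta,\qquad\int w\psi_j=0\quad\text{for all }j.$$
*It satisfies $\|w\|\lesssim r$ and depends continuously on the $X_j$.*

*Proof.* For bounded vectors $a,b$ we have $|N(a+b)-N(a)-N(b)|\lesssim|a||b|$. So (7) gives
$$\mathcal F(\bar u)=N(J\bar u)-\sum_jN(Jq_j)=O(r).$$
The equation reads $\mathcal F'(\bar u)w=-\mathcal F(\bar u)+O(\|w\|^2)+\psi^\eta$, and the quadratic term has a small Lipschitz constant on a small ball. Lemma 4 turns this into a contraction on a ball whose radius is independent of $r$. After rescaling $x$ to fix the period, the contraction depends continuously on the $X_j$. ∎

**The second bound in (3) is automatic.** Let $u\in W$ be any real solution with $\|u-\bar u\|=o(1)$ as $r\to0$. Keep $u$ fixed and move the $n$ centres. The map $(x_j)\mapsto(\int(u-\bar u)\psi_j)_j$ is $o(1)$ at the given centres, and nearby its Jacobian is close to $I$. So it has a zero at distance $o(1)$. For those centres, uniqueness in Lemma 5 gives $\|u-\bar u\|=O(r)$.

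In [PS] the centres are the points where $Ju$ crosses a fixed transversal through $Jq(0)$. Since $Ju-Jq_j=O(r)$ near $x_j$, that convention moves the centres by $O(r)$ and preserves the bound.

**The reduced equations.** Let $u=\bar u+w$ be as in Lemma 5. Integrating (5) over $I_i$ gives
$$H(Ju(y_i))-H(Ju(y_{i-1}))=\eta_i(1+O(r)).$$
So $\mathcal F(u)=0$ if and only if the $n$ numbers $H(Ju(y_i))$ are equal. For $n=1$ there is no condition.

We have $Ju(y_i)=Jq(X_i)+Jq(-X_i)+O(r)$. Also $H$ vanishes to second order at $0$, and $H(Jq)\equiv0$. Taylor's formula gives
$$H(Ju(y_i))=\Psi(X_i)\cdot Jq(-X_i)+O(r^{3/2}).$$

Integration by parts gives a bilinear form $\mathcal B$ in $Jf$ and $Jv$ with $\mathcal B(f,v)'=fL_0v-vL_0f$. By (6), $\Psi\cdot Jv=\mathcal B(q',v)$. As $x\to\infty$, the coefficients of $\mathcal B$ tend to those of the corresponding form for $P(\partial)$, which satisfies
$$\mathcal B_\infty(e^{-zx},e^{z'x})=\frac{P(z')-P(z)}{z'-z}\,e^{(z'-z)x}.$$
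For roots $z,z'$ of $P$, this is $0$ if $z\ne z'$ and $P'(z)$ if $z=z'$. Inserting (2), we obtain
$$\begin{aligned}H(Ju(y_i))&=-\tfrac12\operatorname{Re}\big(\mu P'(\mu)\omega^2e^{-2\mu X_i}\big)+o(r),\\a_i&=-\tfrac12\operatorname{Re}\big(\mu^2P'(\mu)\omega^2e^{-2\mu X_i}\big)+o(r).\end{aligned}\tag{21}$$

Since $\mu P'(\mu)\omega^2\ne0$, there are constants $X_*$ and $\kappa\ne0$ such that, for $X_i=X_*+(2\pi\ell+t_i')/(2\beta)$, (21) becomes
$$H(Ju(y_i))=\kappa r_\ell\big(g(t_i')+o(1)\big),\qquad a_i=-\kappa\beta r_\ell\big(g'(t_i')+o(1)\big).\tag{22}$$
Here $r_\ell=e^{-2\pi\ell\alpha/\beta}\asymp r$, and the errors are uniform for bounded $t_0',\dots,t_{n-1}'$.

Fix $t_{n-1}'=t_{n-1}$. The remaining equations are
$$g(t_i')-g(t_{n-1})+o(1)=0\qquad(0\le i\le n-2),$$
with continuous left sides. Take any sufficiently small cube centred at $(t_0,\dots,t_{n-2})$. For large $\ell$, the $i$-th left side has opposite signs on the two $i$-th faces. By the Poincaré–Miranda theorem, there is a common zero in the cube. Letting the cube shrink as $\ell\to\infty$ proves Theorem 2. ∎

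**The parameters of [PS].** These are integers $0\le m_i\le m_{n-1}$ and a number $\theta\in\Theta=(\theta_*-\pi,\theta_*)$, where $\theta_*=\arctan(\beta/\alpha)$. On $\Theta$ we have $g'>0$ and $|g(t)|\gtrsim|t|$. Multiplication by $\rho=-e^{-\pi\alpha/\beta}$ maps $g(\Theta)=(g(\theta_*)/\rho,\,g(\theta_*))$ into itself. So there is a unique $\theta_i\in\Theta$ with $g(\theta_i)=\rho^{m_{n-1}-m_i}g(\theta)$, and $\theta_i=O(|\rho|^{m_{n-1}-m_i})$.

Since $g(t+\pi)=\rho g(t)$, Theorem 2 applies to $t_i=m_i\pi+\theta_i$. This is [PS, Theorem 4.2]. Their scaling parameter is $r_\ell$, and continuity in it means convergence as $\ell\to\infty$.

## 6. Proof of Theorem 3

**(a)** In a real orthonormal eigenbasis of $S$, the antisymmetric matrix $A$ has zero diagonal. By the gap condition, $A=YS-SY$ for a constant matrix $Y=O(X)$.

Take $E$, $\Delta$ and $G$ from the end of Step 4, and put
$$Z=\lambda\Delta Y,\qquad\Gamma=E_{21}E_{11}^{-1}E_{12}.$$
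Then $|Z|\lesssim|\det E_{11}|\lesssim\min(1,|\lambda|X)$. Replace $E_{22}$ by
$$\tilde E_{22}=e^{-Z}E_{22}e^Z+\big(\Gamma-e^{-Z}\Gamma e^Z\big).$$
This conjugates the Schur complement $E_{22}-\Gamma$, so it preserves $\det E$.

By (20), $\lambda\Delta\Gamma=E_{21}GE_{12}$. Hence $Z\Gamma$ and $\Gamma Z$ are analytic and $O(\varepsilon^3)$, and so is the bracket. Finally, $SZ-ZS=-\lambda\Delta A$, so
$$e^{-Z}(S+\lambda A)e^Z=S+\lambda(1-\Delta)A+O(|\lambda|^2rX^2)=S+O(\varepsilon^3).$$
Thus $\tilde E_{22}=S-\lambda^2MI+O(\varepsilon^3)$, as required.

For $n=1$ the gap condition is empty. For $n=2$ the eigenvalues of $S$ are $0$ and $-2(a_0+a_1)$. By (22), we need $g'(t_0)+g'(t_1)\ne0$. The function $g'^2+(1+\alpha^2/\beta^2)g^2$ has derivative $-4(\alpha/\beta)g'^2$, so it is strictly decreasing. Hence $g(t_0)=g(t_1)$ and $g'(t_0)=-g'(t_1)$ would force $t_0=t_1$ and $g'(t_0)=0$. Theorem 2 excludes this.

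**(b)** These triple pulses exist: traverse the periodic single pulse three times. Write $a=a_0$ and $b=b_0$.

Insert (2) into the integral for $b$ over $[0,2X_0]$. The product of the two leading terms is a constant plus an oscillation of amplitude $O(r)$. The oscillation, the errors in (2) and the rest of the line contribute $O(r)$. So
$$b=X_0\operatorname{Re}(\mu\omega^2e^{-2\mu X_0})+O(r).$$
With (21), this shows that $a/r\to a_*(\theta)$ and $b/(rX_0)\to b_*(\theta)$ as $\ell\to\infty$. Both limits are nonzero sinusoids in $\theta$. Fix $\theta$ with $a_*b_*\ne0$. Choose $z_*$ with $Mz_*^2=-3a_*$, and let $D$ be the disc $|\lambda-r^{1/2}z_*|<r^{1/2}|z_*|/2$.

Consider any analytic matrix of the form (4), with $\lambda A$ replaced by $\iota\lambda A$, where $\iota\in\{0,1\}$. The matrices $K$, $K^+$, $S$ and $A$ are circulant, so they are diagonal in the discrete Fourier basis.

On $D$, the matrix $B=K-\frac12\lambda\tilde MK^+$ has an eigenvalue of size $\asymp r^{1/2}X$ on the constant vector, and two eigenvalues of size $\asymp1$. Hence $E_{11}=B+O(r)$ is invertible, with $E_{11}^{-1}=B^{-1}+O(1)$. In the Fourier basis, the Schur complement $E_{22}-E_{21}E_{11}^{-1}E_{12}$ is therefore
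$$\operatorname{diag}\Big(-M\lambda^2+O(r/X),\ \ -3a-M\lambda^2+\iota\,\mathrm i\sqrt3\,b\lambda,\ \ -3a-M\lambda^2-\iota\,\mathrm i\sqrt3\,b\lambda\Big)+O(r^{3/2}).$$
At a zero of $\det E$ in $D$, some diagonal entry must be $O(r^{3/2})$, and it cannot be the first. So at such a zero,
$$|3a+M\lambda^2|\asymp r^{3/2}X\quad\text{if }\iota=1,\qquad|3a+M\lambda^2|\lesssim r^{3/2}\quad\text{if }\iota=0.\tag{23}$$

Put $\lambda=r^{1/2}z$. The determinant of the Schur complement, divided by $r^3$, converges uniformly to $-Mz^2(3a_*+Mz^2)^2$. By Hurwitz's theorem it has a zero in $D$ for large $\ell$. So Theorem 1 gives a true eigenvalue that satisfies the first estimate in (23). If the theorem also held without $\lambda A$, that eigenvalue would satisfy the second estimate too. This is impossible, because $X\to\infty$. ∎
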